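\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Propagation of singularities and resonances of generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

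\begin{abstract}
For semiclassical Schr\"odinger operators, Bony, Fujii\'e, Ramond and Zerzeri proved that uniqueness in the microlocal Cauchy problem at the trapped set is equivalent to a polynomial bound on the continued resolvent. We show that, after a generic change of the potential far from the trapped set, uniqueness is equivalent to the mere absence of nearby resonances. The proof rests on a quantitative construction of a real potential which places a resonance at a prescribed point. It follows that, generically, any trapped trajectory produces resonances near the real axis. We also prove that existence and uniqueness in the microlocal Cauchy problem are equivalent in dimension at least two, but not in dimension one.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\in C_0^\infty(\R^n;\R)$ with $n\geq1$, and let
\[
P=-h^2\Delta+V(x)
\]
be the associated semiclassical Schr\"odinger operator. We write $(P-z)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ for the meromorphic continuation of its resolvent from $\im z>0$ across $]0,+\infty[$. The poles are the resonances, and they form the set $\Res(P)$ (see \cite{DZ}). We fix $E_0,C_0>0$ and consider subsets $\Omega=\Omega_h$ of the disc $D_h=B(E_0,C_0h|\ln h|)$. Following \cite{BFRZ17}, we say that $P$ satisfies a \emph{polynomial estimate in $\Omega$} if $\Omega$ contains no resonance for small $h$ and if, for each $\chi\in C_0^\infty(\R^n)$, there is $N$ with
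\[
\sup_{z\in\Omega}\big\|\chi(P-z)^{-1}\chi\big\|\lesssim h^{-N}.
\]

Put $p=\xi^2+V(x)$ and $\Phi_t=\exp(tH_p)$. Let $\Gamma_\pm$ be the set of points of $p^{-1}(E_0)$ whose trajectory stays bounded as $t\to\mp\infty$, and let $K=\Gamma_-\cap\Gamma_+$ be the trapped set. The sets $\Gamma_\pm$ are closed and are exchanged by $\xi\mapsto-\xi$, and $K$ is compact. Moreover, $\dist(\Phi_t(\rho),K)\to0$ as $t\to\mp\infty$, uniformly for $\rho$ in compact subsets of $\Gamma_\pm$ (see \cite[Appendix]{GS} and \cite[Section 6.1]{DZ}).

In microlocal statements, $h$ runs through a sequence tending to $0$, and the functions $u=u_h$ are polynomially bounded in $L^2$. We use the Weyl quantization $\Op$. The microsupport $\MS(u)\subset T^*\R^n$ is the complement of the set of $\rho$ such that $\Op(\varphi)u=\CO(h^\infty)$ for some $\varphi\in C_0^\infty$ equal to $1$ near $\rho$. The \emph{microlocal Cauchy problem} of \cite{BFRZ17}, with right hand side $v$ and initial data $u_0$, reads
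\begin{equation}\label{cp}
\left\{\begin{aligned}
&\MS\big((P-z)u-v\big)\cap K=\emptyset,\\
&\MS(u-u_0)\cap(\Gamma_-\setminus K)=\emptyset.
\end{aligned}\right.
\end{equation}
\emph{Uniqueness} means that every solution with $v=u_0=0$ satisfies $\MS(u)\cap K=\emptyset$. \emph{Existence} means that there is a solution whenever $\MS((P-z)u_0-v)$ does not meet $\Gamma_-\setminus K$. Either property holds \emph{in $\Omega$} if it holds for every sequence $h\to0$ and every choice of $z=z_h\in\Omega_h$.

Finally, choose any $0<R_0<R_1<R_2$ with $\supp V\subset\{|x|<R_0\}$, and set
\[
\CA=\{R_1\leq|x|\leq R_2\},\qquad
\CW=\big\{W\in C^\infty(\R^n;\R);\ \supp W\subset\CA,\ 2W+x\cdot\nabla W<E_0\big\}.
\]
The elements of $\CW$ do not depend on $h$. Adding one of them to $V$ changes neither $K$ nor the operator near $K$. With the $C^\infty$ topology, $\CW$ is an open neighborhood of $0$ in a Fr\'echet space. A property holds for \emph{generic} $W$ if it holds on a dense $G_\delta$ subset of $\CW$.

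\begin{theorem}\label{main}
The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $P$ satisfies a polynomial estimate in $\Omega$.
\item[(ii)] Uniqueness holds for \eqref{cp} in $\Omega$.
\item[(iii)] Every $W\in\CW$ has the following property: there is $N$ such that
\begin{equation}\label{free}
\dist\big(\Omega_h,\Res(P+W)\big)\geq h^N\quad\text{for all $h$ small enough.}
\end{equation}
\item[(iv)] The set of $W\in\CW$ which have this property is not meagre.
\end{enumerate}
If they fail then, for generic $W$, the operator $P+W$ has a resonance at distance $\CO(h^\infty)$ from $\Omega_h$ along a sequence $h\to0$.
\end{theorem}

The equivalence (i)$\Leftrightarrow$(ii), for arbitrary $V$, $C_0$ and $\Omega$, is Th\'eor\`eme 1 of Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ17}, and we use it below. The new implication is (iv)$\Rightarrow$(ii), whose hypothesis contains no resolvent estimate.

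The principle that resonances are exactly the points of non-uniqueness is described as folklore in the introduction of \cite{BFRZ18}. Very close to the real axis, quasimodes do produce resonances, by Tang and Zworski \cite{TZ}. Further down, \cite[Corollaire 2]{BFRZ17} finds a resonance in a disc where uniqueness fails, provided that uniqueness holds on its boundary. Some hypothesis is necessary, since Dyatlov and Waters \cite{DW} found $\CO(h^\infty)$ quasimodes at depth $h$ which do not correspond to resonances. Theorem \ref{main} shows that the principle holds for generic $W$, without any assumption on $K$ or on the boundary of $\Omega$.

The proof relies on a quantitative result. Let $B=\{|x|<R\}$ with $R>R_2$. For a real bounded potential $U$ supported in $B$, define
\[
T_U(z)=\one_B(P+U-z)^{-1}\one_B,\qquad \sigma(U,z)=\|T_U(z)\|^{-1},
\]
with $\sigma(U,z)=0$ when $z\in\Res(P+U)$.

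\begin{theorem}\label{quant}
Let $W\in\CW$ and $R>R_2$. There are constants $C_1,h_0>0$ and $(M_\alpha)_{\alpha\in\mathbb N^n}$ with the following property. Let $h<h_0$ and $z\in D_h$ with $\nu=-\im z/h>0$, and put $L=C_1\nu^{-2}e^{C_1\nu}$. If $\sigma(W,z)\leq hL^{-2}$, there is $Q\in C^\infty(\R^n;\R)$ supported in $\CA$ such that
\[
z\in\Res(P+W+Q)\qquad\text{and}\qquad
\|(h\partial)^\alpha Q\|_\infty\leq M_\alpha L^{1+|\alpha|}\sigma(W,z)\quad\text{for all }\alpha .
\]
\end{theorem}

By \eqref{lip} below, any $Q$ supported in $B$ which makes $z$ a resonance satisfies $\|Q\|_\infty\geq\sigma(W,z)$. Hence, when $-\im z\asymp h$, the size of $Q$ is optimal up to a constant, however large the resolvent is.

General pseudospectral theory also gives a perturbation with an eigenvalue at $z$. As pointed out in \cite{BFRZ20}, it need not be self-adjoint, nor a potential. That paper constructs a two-dimensional example in which a real potential of size $h^{1+\delta}$, with a fixed profile, moves the resonances by a quantity of order $h$. Theorem \ref{quant} applies to all geometries and dimensions, but $Q$ is allowed to oscillate. To prove it, we decrease $\sigma$ to $0$ by a descent argument in the spirit of Ekeland \cite{Ek}. The use of the symmetry of the operator to act on singular values through potentials comes from Sj\"ostrand \cite{Sj09,Sj14}, who increases the small singular values. Real potentials in $\CA$ suffice here because a decaying state carries a current through $\CA$. The corresponding flux identity is classical, and we use it much as Bony and Petkov \cite{BP} do.

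A first consequence is that, generically, a spectral gap always comes with a resolvent estimate.

\begin{corollary}\label{gap}
For generic $W$, the following holds for all open sets $O\subset\C$ and all compact sets $F\subset O$. If $P+W$ has no resonance in $E_0+hO$ for small $h$, then it satisfies a polynomial estimate in $E_0+hF$.
\end{corollary}

Indeed, consider the discs $D$ with rational center and radius such that uniqueness fails in $E_0+hD$. For generic $W$, the last assertion of Theorem \ref{main} holds for all of them at once. Cover $F$ by finitely many rational discs $D$ with $\overline D\subset O$. Each set $E_0+hD$ is at distance $\gtrsim h$ from $\Res(P+W)$, so uniqueness holds there. We conclude by Lemma \ref{local} below and by (ii)$\Rightarrow$(i) for $P+W$.

To obtain resonances from Theorem \ref{main}, we need cases of non-uniqueness.

\begin{proposition}\label{fail}
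{\rm (a)} If $\Gamma_+\neq K$, uniqueness fails for every family $z\in D_h$ with $\im z/h\to-\infty$.

{\rm (b)} If $\Gamma_+=K\neq\emptyset$, uniqueness fails in $[E_0-Ch,E_0+Ch]$ for some $C>0$.
\end{proposition}

Part (a) is a variant of the Gaussian beam construction of \cite{DW}, where $\im z\asymp-h$ and $E_0$ is a regular value of $p$. Part (b) is a standard quasimode argument.

Note that (a) prevents us from replacing (iv) by the property \eqref{free} for $W=0$ alone. Since $P$ has $\CO(h^{-n})$ resonances in $D_h$ (see \cite[Chapter 7]{DZ}), the segment $E_0-ih|\ln h|\,[C_0/4,C_0/2]$ contains a point at distance at least $h^{n+2}$ from all of them. If $\Gamma_+\neq K$, uniqueness fails at this point.

\begin{corollary}\label{trap}
Let $\omega(h)\leq|\ln h|$ tend to $+\infty$ as $h\to0$, arbitrarily slowly. For generic $W$, the operator $P+W$ has resonances in $B(E_0,h\omega(h))$ along a sequence $h\to0$ if and only if $K\neq\emptyset$.
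\end{corollary}

If $K=\emptyset$, uniqueness is automatic and (iii) applies; this direction is the theorem of Martinez \cite{Ma1}. If $K\neq\emptyset$, uniqueness fails in $B(E_0,h\omega(h)/2)$ by Proposition \ref{fail}, and Theorem \ref{main} gives the resonances.

Corollary \ref{trap} is thus a generic converse of Martinez's theorem. For arbitrary smooth trapping, the earlier results that we know of bound the resolvent from below \cite{BBR,DW} but do not produce resonances. The genericity theorems of Christiansen and Hislop \cite{CH} and of Cunningham \cite{Cu} count resonances in large discs and do not place them near the real axis. We do not know whether $\omega(h)$ can be replaced by a constant depending on $V$, nor whether one can obtain resonances for all small $h$.

Our last result concerns existence, which is defined in \cite{BFRZ17} but does not enter the theorem proved there. For $n\geq2$, it is a fifth equivalent condition in Theorem \ref{main}.

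\begin{theorem}\label{exist}
Uniqueness in $\Omega$ implies existence in $\Omega$. The converse is true if $n\geq2$. It is also true if $n=1$ and $\im z\geq-o(h|\ln h|)$ uniformly in $\Omega$. If $n=1$ and $\im z\leq-ch|\ln h|$ in $\Omega$ for some $c>0$, existence always holds.
\end{theorem}

For $n=1$ and $E_0=\max V$, we have $\Gamma_+\neq K$. By Proposition \ref{fail}, the restriction in dimension one therefore cannot be removed.

In the proofs, $f\prec g$ means that $g=1$ near $\supp f$, and cut-off functions take values in $[0,1]$.

\section{Proof of Theorem \ref{main}}\label{s2}

We assume Theorem \ref{quant}, which is proved in the next section. We first record some facts valid for fixed $h$. Since $B$ contains the support of $V+U$, the poles of $T_U$ are exactly the resonances of $P+U$. Elsewhere, $T_U(z)$ is a nonzero compact operator on $L^2(B)$. The identities
\begin{equation}\label{res}
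\int f\,T_Ug\,dx=\int g\,T_Uf\,dx,\qquad T_{U+Q}(1+QT_U)=T_U
\end{equation}
hold for $\im z>0$, and everywhere by continuation. If $\|Q\|_\infty<\sigma(U,z)$, a Neumann series shows that $T_{U+Q}$ is holomorphic near $z$ and that $\sigma(U+Q,z)\geq\sigma(U,z)-\|Q\|_\infty$. This inequality is trivial in the other case. Exchanging $U$ and $U+Q$, we get
\begin{equation}\label{lip}
|\sigma(U+Q,z)-\sigma(U,z)|\leq\|Q\|_\infty .
\end{equation}

\begin{lemma}\label{local}
Let $W\in\CW$. Uniqueness in $\Omega$ holds for $P+W$ if and only if it holds for $P$.
\end{lemma}

\begin{proof}
On $\{p+W=E_0,\ |x|\geq R_0\}$, we have
\[
H_{p+W}^2|x|^2=8(E_0-W)-4x\cdot\nabla W\geq4E_0 .
\]
So a trajectory of energy $E_0$ which leaves $\{|x|<R_0\}$, in either time direction, goes to infinity, and trapped trajectories lie over this ball. Hence $p$ and $p+W$ have the same trapped set, and the same set $\Gamma_-$ over $\{|x|<R_0\}$. Let $\chi\in C_0^\infty(\{|x|<R_0\})$ equal $1$ near the projection of $K$. If $u$ solves the homogeneous problem \eqref{cp} for one operator, then $\chi u$ solves it for the other, and $\MS(\chi u)\cap K=\MS(u)\cap K$.
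\end{proof}

We prove (ii)$\Rightarrow$(iii). Suppose that \eqref{free} fails for some $W$ and every $N$. Along a sequence $h\to0$, there are $z\in\Omega$ and $z'\in\Res(P+W)$ with $z-z'=\CO(h^\infty)$. By the theorem of \cite{BFRZ17} applied to $P+W$, with a larger $C_0$, uniqueness fails for $z'$ along a subsequence. The problem \eqref{cp} is the same for $z$ and $z'$, so (ii) fails by Lemma \ref{local}. The implication (iii)$\Rightarrow$(iv) is Baire's theorem.

Assume from now on that (ii) fails. For large $m\in\mathbb N$, set
\[
\CU_m=\big\{W\in\CW;\ \dist(\Omega_h,\Res(P+W))<h^m\text{ for some }h<1/m\big\}.
\]
It is enough to show that $\CU_m$ is open and dense. The elements of $\bigcap_m\CU_m$ then satisfy the last assertion of the theorem, and (iv) fails.

For openness, fix $h$ and $z_0\in\Res(P+W)$. Let $D$ be an arbitrarily small disc centered at $z_0$ such that $s=\min_{\partial D}\sigma(W,\cdot)>0$. If $\|W'-W\|_\infty<s/2$, then \eqref{lip} gives $\sigma(W',z_0)<s/2<\min_{\partial D}\sigma(W',\cdot)$. By the maximum principle, $T_{W'}$ has a pole in $D$. Thus $\CU_m$ is open.

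For density, let $W\in\CW\setminus\CU_m$. By Lemma \ref{local} and the theorem of \cite{BFRZ17}, $P+W$ does not satisfy a polynomial estimate in $\Omega$. Hence there are $R>R_2$, a sequence $h\to0$ and points $z\in\Omega_h$ such that
\begin{equation}\label{small}
\sigma(W,z)=\CO(h^\infty),\qquad\dist(z,\Res(P+W))\geq h^m .
\end{equation}

We first check, following \cite{TZ}, that $z$ is not too close to the real axis. Lemma 1 of \cite{TZ} gives $A>0$ such that $\|T_W(z')\|\leq\exp(h^{-A})$ for small $h$ and all $z'$ near $E_0$ at distance at least $h^m/2$ from the resonances. Put $r=h^m/4$ and $\delta=rh^A/4$, and suppose that $|\im z|<\delta$. The function $\ln\|T_W\|$ is subharmonic in the half-disc
\[
\{z';\ |z'-\re z-i\delta|<r,\ \im z'<\delta\}\subset B(z,h^m/2).
\]
It is at most $h^{-A}$ on the arc, and at most $\ln(1/\delta)$ on the diameter, by self-adjointness. The harmonic measure of the arc at $z$ is $\frac4\pi\arctan\frac{\delta-\im z}{r}\leq h^A$. Therefore $\sigma(W,z)\geq\delta/e$. If $\im z\geq\delta$, we have directly $\sigma(W,z)\geq\delta$. Both cases contradict \eqref{small} for small $h$, so $\im z\leq-\delta$.

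Thus $\delta/h\leq\nu\leq C_0|\ln h|$, and the number $L$ of Theorem \ref{quant} is polynomially bounded. By \eqref{small}, that theorem applies for small $h$ in our sequence. It gives potentials $Q_h$ such that $z\in\Res(P+W+Q_h)$ and $\|\partial^\alpha Q_h\|_\infty=\CO(h^\infty)$ for all $\alpha$. Then $W+Q_h\to W$ in $C^\infty$, and $W+Q_h\in\CU_m$ for small $h$. Hence $\CU_m$ is dense, and Theorem \ref{main} follows.

\section{Proof of Theorem \ref{quant}}\label{s3}

We begin with an inequality which says that a function carrying a current cannot have a purely imaginary square. We write $\|w\|_{H^2_h}=\|(1-h^2\Delta)w\|$.

\begin{lemma}\label{current}
There is $C>0$, depending only on $n$, such that for all $w\in H^2(\R^n)$,
\[
\|\im(\overline w\,h\nabla w)\|_{L^1}\leq C\,\|\re(w^2)\|_{L^1}^{1/2}\,\|w\|_{H^2_h}.
\]
\end{lemma}

\begin{proof}
By density, we may take $w\in C_0^\infty$. Write $e^{i\pi/4}w=a+ib$ with $a,b$ real. Then $F:=\re(w^2)=2ab$ and
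\[
\im(\overline w\nabla w)=a\nabla b-b\nabla a=\tfrac12\nabla F-2b\nabla a=2a\nabla b-\tfrac12\nabla F .
\]
Bounding a minimum by the geometric mean, we obtain
\[
|\im(\overline w\nabla w)|\leq\tfrac12|\nabla F|+2\min(|a\nabla b|,|b\nabla a|)\leq\tfrac12|\nabla F|+|F|^{1/2}|\nabla w| .
\]
The last term is handled by the Cauchy--Schwarz inequality. Taylor's formula gives $\|\partial_jF\|_{L^1}\leq\frac2t\|F\|_{L^1}+\frac t2\|\partial_j^2F\|_{L^1}$ for all $t>0$, so that $\|\partial_jF\|_{L^1}^2\leq4\|F\|_{L^1}\|\partial_j^2F\|_{L^1}$. It remains to note that $h^2\|\partial_j^2F\|_{L^1}\lesssim\|w\|_{H_h^2}^2$.
\end{proof}

Given constants $M_\alpha$ with $M_0=1$, let
\[
\CG=\big\{G\in C^\infty(\R^n;\R);\ \supp G\subset\CA,\ \|(h\partial)^\alpha G\|_\infty\leq M_\alpha L^{|\alpha|}\text{ for all }\alpha\big\}.
\]
This set is convex, and it is compact in $C^\infty$ by Ascoli's theorem. The next lemma finds a direction of descent for $\sigma$ in $\CG$.

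\begin{lemma}\label{descent}
One can choose $C_1$, $h_0$ and $(M_\alpha)$ so that $L\geq1$ and the following holds for $h<h_0$ and $z\in D_h$ with $\nu>0$. Let $Q$ be real, smooth and supported in $\CA$, and assume that $s=\sigma(W+Q,z)$ satisfies
\begin{equation}\label{hyp}
s>0,\qquad s+\|Q\|_\infty\leq2h/L .
\end{equation}
Then there is $G\in\CG$ such that, with $h,z,Q$ fixed and $t\to0^+$,
\[
\sigma(W+Q+tG,z)\leq s-2t/L+\CO(t^2).
\]
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $h$, $z$, $Q$ or $C_1$. For any given $C$, taking $C_1$ large ensures that
\begin{equation}\label{L}
L\geq Ce^{C\nu}\max(1,\nu^{-1},\nu^{-2})\qquad\text{for all }\nu>0 .
\end{equation}

\emph{A singular vector.} Let $T=T_{W+Q}(z)$, so that $\|T\|=1/s$. We argue as in Takagi's factorization of symmetric matrices. By \eqref{res}, the antilinear map $Jf=sT\overline f$ satisfies $J^2=s^2TT^*$. Since $T$ is compact, there is $f_0\neq0$ with $J^2f_0=f_0$. The vectors $f_0+Jf_0$ and $i(f_0-Jf_0)$ are fixed by $J$, and one of them is nonzero. Thus there is $f\in L^2(B)$ with $\|f\|=1$ and $sT\overline f=f$. The function $u=s(P+W+Q-z)^{-1}\one_B\overline f$ equals $f$ in $B$, and
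\begin{equation}\label{equ}
(P+W+Q-z)u=s\one_B\overline u,\qquad\|u\|_{L^2(B)}=1 .
\end{equation}
In particular, $|h^2\Delta u|\leq C|u|$. By interior elliptic regularity, for every fixed open set $X$ and every $\chi\in C_0^\infty(X)$,
\begin{equation}\label{ell}
\|\chi u\|_{H^2_h}\leq C\|u\|_{L^2(X)} .
\end{equation}

\emph{The mass enclosed by $\CA$.} Let $\mu=\|u\|_{L^2(|x|<R_1)}$. The symbol $\xi^2+W$ is non-trapping at energies $E$ near $E_0$, because $H_{\xi^2+W}(x\cdot\xi)>2E-E_0$ on the energy surface. The non-trapping estimate of Nakamura, Stefanov and Zworski \cite[Proposition 3.1]{NSZ} (see also \cite[Section 2]{BP}) states that, for small $h$ and $z\in D_h$ with $\im z\leq0$,
\begin{equation}\label{nt}
\big\|\one_B(-h^2\Delta+W-z)^{-1}\one_B\big\|\leq Ch^{-1}e^{C\nu}.
\end{equation}
Take a cut-off $\psi\in C_0^\infty(\{|x|<R_1\})$ with $V\prec\psi$. Then
\[
(1-\psi)u=(-h^2\Delta+W-z)^{-1}\Big((1-\psi)\big(s\one_B\overline f-Qu\big)+[h^2\Delta,\psi]u\Big).
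\]
Indeed, if the source $s\one_B\overline f$ is kept fixed and $z$ varies, this identity is clear for $\im z>0$ and extends meromorphically. Using \eqref{ell} and \eqref{nt}, we get
\[
1\leq\mu+Ch^{-1}e^{C\nu}\big(s+\|Q\|_\infty+h\mu\big).
\]
By \eqref{hyp} and \eqref{L}, it follows that $\mu\geq C^{-1}e^{-C\nu}$.

\emph{The flux through $\CA$.} Take a cut-off $\phi\in C_0^\infty(\{|x|<R_2\})$ equal to $1$ near $\{|x|\leq R_1\}$. Multiply \eqref{equ} by $\phi\overline u$, integrate and take imaginary parts. Since the potentials are real,
\[
h\int\nabla\phi\cdot\im(\overline u\,h\nabla u)\,dx+\nu h\int\phi|u|^2dx=s\im\int\phi\,\overline u^2dx .
\]
Now $s\leq\nu h/2$ by \eqref{hyp} and \eqref{L}, and therefore
\[
\Big|\int\nabla\phi\cdot\im(\overline u\,h\nabla u)\,dx\Big|\geq\nu\mu^2/2 .
\]
Let $\zeta$ be a cut-off supported in the interior of $\CA$ with $\nabla\phi\prec\zeta$, and put $F=\zeta^2\re(u^2)$. By \eqref{ell}, $\|\zeta u\|_{H^2_h}\leq C$. Lemma \ref{current} applied to $\zeta u$, together with \eqref{L}, gives
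\begin{equation}\label{F}
\|F\|_{L^1}\geq C^{-1}\nu^2e^{-C\nu}\geq3/L .
\end{equation}
We also have $\|h\nabla F\|_{L^1}\leq C_2$, with $C_2$ independent of $h,z,Q$ and $C_1$.

\emph{The direction of descent.} Fix an even function $0\leq\eta\in C_0^\infty(\{|x|<1\})$ of integral $1$. Let $\eta_\ell=\ell^{-n}\eta(\cdot/\ell)$ with $\ell=h/(C_2L)$, and set
\[
G=-\zeta^2\,(\eta_\ell*\sgn F).
\]
Then $\|G\|_\infty\leq1$, and $G\in\CG$ for constants $M_\alpha$ depending only on $\zeta$, $\eta$ and $C_2$. Since $\|\eta_\ell*F-F\|_{L^1}\leq\ell\|\nabla F\|_{L^1}\leq1/L$, the bound \eqref{F} yields
\[
\re\int Gu^2dx=-\int(\sgn F)(\eta_\ell*F)\,dx\leq-2/L .
\]
By \eqref{res}, we have $T_{W+Q+tG}(z)=T-tTGT+\CO(t^2)$. Using the symmetry of $T$ and the relation $T\overline f=u/s$ in $B$, we obtain
\[
\|T_{W+Q+tG}(z)\|\geq\re\int\overline f\,T_{W+Q+tG}(z)\overline f\,dx
=\frac1s-\frac t{s^2}\re\int Gu^2dx+\CO(t^2)\geq\frac1s+\frac{2t}{Ls^2}+\CO(t^2).
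\]
Taking inverses proves the lemma.
\end{proof}

We can now prove Theorem \ref{quant}. By \eqref{lip} and the compactness of $\CG$, the function
\[
[0,+\infty[\,\times\,\CG\ni(\tau,G)\longmapsto\sigma(W+\tau G,z)+\tau/L
\]
attains its minimum at some point $(\tau_*,G_*)$. Put $Q=\tau_*G_*$ and $s=\sigma(W+Q,z)$. Comparison with $\tau=0$ gives
\[
s+\tau_*/L\leq\sigma(W,z)\leq hL^{-2}.
\]
Thus $\tau_*\leq L\sigma(W,z)$, which gives the required bounds on $Q$. Moreover, $s+\|Q\|_\infty\leq2h/L$.

Suppose that $s>0$, and let $G$ be given by Lemma \ref{descent}. By convexity, $Q+tG=(\tau_*+t)G_t$ with $G_t\in\CG$. The value of our function at $(\tau_*+t,G_t)$ is at most $s+\tau_*/L-t/L+\CO(t^2)$. For small $t>0$, this contradicts minimality. Hence $s=0$, that is, $z\in\Res(P+W+Q)$.

\section{Proof of Proposition \ref{fail}}\label{s4}

We first collect some facts on coherent states. They hold for any real potential which is bounded with all its derivatives. For $\rho=(x_0,\xi_0)$, let
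\[
(S_\rho f)(x)=h^{-n/4}e^{i\xi_0\cdot(x-x_0)/h}f\big((x-x_0)/\sqrt h\big),\qquad
g_\rho=S_\rho g,\qquad g(y)=\pi^{-n/4}e^{-y^2/2}.
\]
Recall from \cite[Chapter 3]{Ma2} that $\rho\notin\MS(u)$ if and only if $\langle u,g_{\rho'}\rangle=\CO(h^\infty)$ uniformly for $\rho'$ near $\rho$. Recall also the formula $\langle u,w\rangle=(2\pi h)^{-n}\int\langle u,g_\rho\rangle\langle g_\rho,w\rangle\,d\rho$.

For every $m$, there is $C_m$ such that, for all $t,\rho,\rho'$ and $h\leq1$,
\begin{equation}\label{coh}
\big|\langle e^{-itP/h}g_\rho,g_{\rho'}\rangle\big|\leq C_me^{C_m|t|}\big(1+h^{-1/2}|\Phi_t(\rho)-\rho'|\big)^{-m}.
\end{equation}
This is a rough form of the propagation of coherent states (see \cite{CR}), with the following short proof. Write $\Phi_t(\rho)=(x_t,\xi_t)$. Up to a scalar factor of modulus one, $e^{-itP/h}g_\rho=S_{\Phi_t(\rho)}f_t$, where $f_0=g$ and
\[
i\partial_tf_t=(-\Delta+V_t)f_t,\qquad
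V_t(y)=h^{-1}\big(V(x_t+\sqrt hy)-V(x_t)-\sqrt h\,\nabla V(x_t)\cdot y\big).
\]
Uniformly in all parameters, $|\nabla V_t|\lesssim|y|$ and $|\partial^\alpha V_t|\lesssim1$ for $|\alpha|\geq2$. Commuting $y^\alpha\partial^\beta$ with the equation and using Gronwall's lemma, we see that each Schwartz seminorm of $f_t$ grows at most exponentially in $|t|$. This gives \eqref{coh}.

Let $u$ be polynomially bounded in $L^2$, or only in $H^{-2}$, and let $I\subset\R$ be compact. The integral formula above and \eqref{coh} show that
\begin{equation}\label{orth}
\Phi_I(\rho)\cap\MS(u)=\emptyset\quad\Longrightarrow\quad
\sup_{t\in I}\big|\langle u,e^{-itP/h}g_\rho\rangle\big|=\CO(h^\infty).
\end{equation}
For $\rho\in p^{-1}(E_0)$, $\chi\in C_0^\infty(\R;\R)$ and $z\in D_h$, define the beam
\begin{equation}\label{beam}
b(\rho,\chi,z)=\int\chi(t)e^{-it(P-z)/h}g_\rho\,dt,\qquad\text{so that}\qquad
(P-z)b(\rho,\chi,z)=-ih\,b(\rho,\chi',z).
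\end{equation}

\begin{lemma}\label{pair}
Assume that $H_p(\rho)\neq0$ and that $\Phi_t(\rho)\neq\rho$ for $t\in\supp\chi\setminus\{0\}$. Then
\[
\langle b(\rho,\chi,z),g_\rho\rangle=\sqrt h\,\big(2\sqrt\pi\,|H_p(\rho)|^{-1}\chi(0)+o(1)\big).
\]
\end{lemma}

\begin{proof}
On $\supp\chi$, we have $|\Phi_t(\rho)-\rho|\gtrsim|t|$. By \eqref{coh}, the region $|t|\geq h^{1/4}$ contributes $\CO(h^\infty)$. In the remaining region, $e^{it(z-E_0)/h}\to1$ uniformly. There we put $t=\sqrt h\,\tau$, and the integrand is $\CO((1+|\tau|)^{-2})$ by \eqref{coh}. On Schwartz functions, $h^{-1/2}S_\rho^{-1}(P-E_0)S_\rho$ converges to $A=2\xi_0\cdot D_y+\nabla V(x_0)\cdot y$. These functions form a core for $A$, so the unitary groups converge strongly. Since $\langle e^{-i\tau A}g,g\rangle=e^{-\tau^2|H_p(\rho)|^2/4}$, we conclude by dominated convergence.
\end{proof}

We prove (a). Take $\rho\in\Gamma_+\setminus K$ and put $\nu=-\im z/h$. The function
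\[
u=-\frac ih\int_{-\infty}^0e^{-it(P-z)/h}g_\rho\,dt
\]
satisfies $(P-z)u=g_\rho$ and $\|u\|\leq(\nu h)^{-1}$. Since $\nu\to+\infty$, the factor $|e^{itz/h}|=e^{-\nu|t|}$ absorbs the factor $e^{C_m|t|}$ of \eqref{coh}, for every $m$ and small $h$. Therefore
\[
\MS(u)\subset\Phi_{]-\infty,0]}(\rho)\cup K\subset\Gamma_+ ,
\]
and $u$ solves the homogeneous problem \eqref{cp}.

Suppose that $\MS(u)\cap K=\emptyset$. Then there is $t_0$ such that $\Phi_t(\rho)\notin\MS(u)$ for $|t|\geq t_0$. Take $\chi=1$ on $[-t_0,t_0]$. By \eqref{beam} and \eqref{orth},
\[
\langle g_\rho,b(\rho,\chi,\overline z)\rangle=\langle u,-ih\,b(\rho,\chi',\overline z)\rangle=\CO(h^\infty).
\]
The trajectory of $\rho$ is unbounded, so Lemma \ref{pair} applies and gives a contradiction. Thus uniqueness fails.

We prove (b). Here $\Gamma_-=K$, so \eqref{cp} has no initial condition. Let $\widetilde P=P+\widetilde V$, where $\widetilde V\geq0$ is smooth, vanishes for $|x|\leq R_1$ and equals $2E_0$ for $|x|\geq R_2$. Near $E_0$, the spectrum of $\widetilde P$ consists of $\CO(h^{-n})$ eigenvalues, counted with multiplicity.

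Take $\rho\in K$. If $H_p(\rho)=0$, let $b=g_\rho$. Otherwise, let $b=h^{-1/4}b(\rho,\chi,E_0)$, where the beam is built with $\widetilde P$ and $\chi\neq0$ has small support. In both cases,
\[
\|b\|\asymp1,\qquad\|(\widetilde P-E_0)b\|\leq Ch\|b\| .
\]
In the first case, this follows from Taylor's formula. In the second, it follows from \eqref{beam}, Lemma \ref{pair} and the identity $\|b(\rho,\chi,E_0)\|^2=\langle b(\rho,\chi*\chi(-\,\cdot),E_0),g_\rho\rangle$, used for $\chi$ and $\chi'$.

By the spectral theorem, the spectral projection of $b$ on $[E_0-2Ch,E_0+2Ch]$ has norm at least $\|b\|/2$. So $\widetilde P$ has a normalized eigenfunction $u$, with eigenvalue $z$ in this interval, such that $|\langle u,b\rangle|\gtrsim h^{n/2}$. This function solves the homogeneous problem \eqref{cp}, and $\MS(u)$ meets $K$ by \eqref{orth}.

\section{Proof of Theorem \ref{exist}}\label{s5}

We use propagation of singularities in the following form. Let $z\in D_h$, $\tau\in\R$ and $a,\widetilde a\in C_0^\infty(T^*\R^n)$. Assume that $\Phi_{-t}(\supp a)$ avoids $\MS((P-z)w)$ for $t$ between $0$ and $\tau$, and that $\widetilde a=1$ near $\Phi_{-\tau}(\supp a)$. Duhamel's formula and Egorov's theorem \cite[Chapter 11]{Zw} give $\Op(a)w=\Op(a)e^{-i\tau(P-z)/h}\Op(\widetilde a)w+\CO(h^\infty)$. Hence
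\begin{equation}\label{prop}
\|\Op(a)w\|\lesssim e^{-\tau\im z/h}\|\Op(\widetilde a)w\|+\CO(h^\infty).
\end{equation}

\subsection*{Construction of solutions}
Let $v,u_0$ be compatible data. Take $\one_K\prec\varphi\in C_0^\infty(T^*\R^n)$, let $\chi$ be as in the proof of Lemma \ref{local}, and put $f=\chi\Op(\varphi)(v-(P-z)u_0)$. Then $\MS(f)$ avoids $\Gamma_-\setminus K$. It suffices to find a locally polynomially bounded $w$ such that
\begin{equation}\label{red}
(P-z)w=f,\qquad\MS(w)\cap(\Gamma_-\setminus K)=\emptyset,
\end{equation}
since $u=u_0+\chi w$ then solves \eqref{cp}.

Assume uniqueness. By \cite{BFRZ17}, the function $w=(P-z)^{-1}f$ is locally polynomially bounded. We have $w=(-h^2\Delta-z)^{-1}(f-Vw)$, and $f-Vw$ is supported in $\{|y|<R_0\}$. On compact sets away from the diagonal, the free resolvent has kernel $e^{i\sqrt{E_0}|x-y|/h}k(x,y)$, with $\partial^\alpha k=\CO(h^{-N}|\ln h|^{|\alpha|})$. By non-stationary phase, $\MS(w)$ avoids the incoming region $\{|x|>R_0,\ x\cdot\xi<0\}$. The backward trajectory of a point of $\Gamma_-\setminus K$ reaches this region without meeting $\MS(f)$. So \eqref{prop}, applied to a spatial truncation of $w$, gives \eqref{red}.

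Assume instead that $n=1$ and $\im z\leq-ch|\ln h|$. Let $w$ be the $L^2$ solution of $(P-z)w=f$, which satisfies $\|w\|\leq\|f\|/|\im z|$. Near a point $\rho\in\Gamma_-\setminus K$, the energy surface is an arc of the trajectory of $\rho$. We can thus choose $a=1$ near $\rho$ such that $\supp a$ avoids $\MS(f)$ and meets $p^{-1}(E_0)$ only in this arc.

Given $\tau>0$, split $a=a_1+a_2$, where $\supp a_2\subset\supp a\setminus p^{-1}(E_0)$ and $\Phi_{[0,\tau]}(\supp a_1)$ avoids $\MS(f)$. Then $\Op(a_2)w=\CO(h^\infty)$ by ellipticity. By \eqref{prop} with time $-\tau$, we have $\|\Op(a_1)w\|\lesssim h^{c\tau}\|w\|+\CO(h^\infty)$. As $\tau$ is arbitrary, $\Op(a)w=\CO(h^\infty)$. This gives \eqref{red} and proves the last assertion of the theorem.

\subsection*{Obstructions to existence}
Assume that uniqueness fails, and let $w$ be a solution of the homogeneous problem with $\MS(w)\cap K\neq\emptyset$. We construct data for which \eqref{cp} has no solution, using the classical duality between solvability and uniqueness.

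Let $X$ be a compact neighborhood of $K$ disjoint from $\MS((P-z)w)$. By ellipticity, $\MS(w)\cap X\subset p^{-1}(E_0)$. We claim that there is a cut-off $\one_K\prec\varphi$, supported in $X$, such that the backward trajectories from
\[
Y=\MS(w)\cap\supp\varphi
\]
stay in $X$. In particular, $Y\subset\Gamma_+$.

Otherwise, there are points $\rho_k\in\MS(w)$ approaching $K$ whose backward trajectories first reach $\partial X$ at times $-t_k$. Since $K$ is invariant, $t_k\to+\infty$. By \eqref{prop}, $\Phi_{-t_k}(\rho_k)\in\MS(w)$. A limit point of this sequence lies in $\MS(w)\cap\partial X$, and its forward trajectory stays in $X$. It therefore belongs to $\Gamma_-\setminus K$, which is impossible. This proves the claim.

After extracting a subsequence, we may assume that $\|\Op(\varphi)w\|\geq h^N$ for some $N$ and that $\im z/(h|\ln h|)$ converges. There are two cases.

\smallskip
\emph{First case: the limit is nonnegative.} Choose cut-offs $\varphi\succ\varphi_1\succ\varphi_2\succ\cdots\succ\one_K$ whose supports shrink to $K$. For each $k$, there is $\tau_k>0$ such that $\varphi_k=1$ near $\Phi_{-\tau_k}(Y)$. If $a=1$ near $Y$, then $\Op(\varphi)w=\Op(a\varphi)w+\CO(h^\infty)$. If moreover $\supp a$ is close enough to $Y$, then \eqref{prop} applies to the symbols $a\varphi$ and $\varphi_k$. Since $e^{-\tau_k\im z/h}\leq h^{-o(1)}$, we get $\|\Op(\varphi_k)w\|\geq h^{N+1}$ for $h$ small enough, depending on $k$.

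We can thus choose $h_k\downarrow0$ in our sequence such that, at $h=h_k$,
\[
\|\Op(\varphi_k)w\|\geq h^{N+1},\qquad\|\Op(\varphi_k)\|\leq2,\qquad
\|(1-\Op(\varphi_l))\Op(\varphi_k)\|\leq h^k\quad\text{for }l<k .
\]
Define $v=\overline{\Op(\varphi_k)^2w}$ at $h=h_k$. As $K$ is invariant under $\xi\mapsto-\xi$, we have $\MS(v)\subset K$. So $v$ and $u_0=0$ are compatible data, and
\begin{equation}\label{low}
\langle v,\overline w\rangle=\|\Op(\varphi_k)w\|^2\geq h^{2N+2}.
\end{equation}

Suppose that $u$ solves \eqref{cp} with these data. Take $\one_K\prec\psi$ supported close enough to $K$. Then $\supp\psi$ avoids the microsupports of $(P-z)u-v$ and of $(P-\overline z)\overline w$, and $\MS(\overline w)\cap\supp\psi\subset\Gamma_-$. Hence
\[
\langle v,\overline w\rangle=\langle\Op(\psi)(P-z)u,\overline w\rangle+\CO(h^\infty)
=\langle[\Op(\psi),P]u,\overline w\rangle+\CO(h^\infty).
\]
The set $\MS(\overline w)\cap\supp\nabla\psi$ lies in $\Gamma_-\setminus K$, so it is disjoint from $\MS(u)$. The right hand side is therefore $\CO(h^\infty)$, which contradicts \eqref{low}.

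\smallskip
\emph{Second case: $\im z\leq-ch|\ln h|$ with $c>0$.} Under the hypotheses of the converse, this only happens for $n\geq2$. If $\Gamma_+=K$, then $Y\subset K$ and $(P-z)\Op(\varphi)w=\CO(h^\infty)$. Since $P$ is self-adjoint, this contradicts $\|\Op(\varphi)w\|\geq h^N$. Thus $\Gamma_+\neq K$, and by symmetry there is a point $\rho\in\Gamma_-\setminus K$.

The Liouville measure on the regular part of $p^{-1}(E_0)$ is invariant and has a smooth positive density. It gives no mass to $\{\xi=0\}$. Elsewhere, it equals $\frac12(E_0-V)^{(n-2)/2}dx\,d\theta$ with $\theta=\xi/|\xi|$. As $n\geq2$, bounded sets have finite measure. For $r\geq R_0$, the set $Z=\Gamma_-\cap\{|x|\leq r\}$ is forward invariant. The sets $\Phi_k(Z)$, $k\in\mathbb N$, decrease, all have the same finite measure, and their intersection lies in $K$. So $\Gamma_-\setminus K$ has measure zero.

Consequently, $\rho$ is a limit of points of $p^{-1}(E_0)\setminus\Gamma_-$. We choose such points $\rho_k$ with
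\[
|\Phi_t(\rho_k)-\Phi_t(\rho)|\leq1/k\qquad\text{for }0\leq t\leq2k+1 .
\]
The points $\rho_k'=\Phi_k(\rho_k)$ lie outside $\Gamma_-$ and approach $K$. Split our sequence of values of $h$ into infinitely many infinite subsets $H_k$, and put $v=g_{\rho_k'}$ for $h\in H_k$. By \eqref{coh} with $t=0$, we have $\MS(v)\subset\{\rho'_k;\ k\geq1\}\cup K$. So $v$ and $u_0=0$ are compatible data.

Suppose that $u$ solves \eqref{cp} with these data, and that $\|u\|\lesssim h^{-N'}$. There is $t_0>0$ such that the closure of $\Phi_{[t_0,+\infty[}(\rho)$ avoids $\MS((P-z)u-v)$. Moreover, $\Phi_{[t_0,t_0+1]}(\rho)$ avoids $\MS(u)$. Fix $k>t_0+1$ so large that $ck\geq N'$ and
\[
\Phi_{[t_0,2k+1]}(\rho_k)\cap\MS((P-z)u-v)=\emptyset,\qquad
\Phi_{[t_0,t_0+1]}(\rho_k)\cap\MS(u)=\emptyset .
\]
Let $\chi\in C_0^\infty(\R;\R)$ be supported in $[t_0-k,k+1]$ and equal to $1$ on $[t_0+1-k,k]$. For $h\in H_k$, \eqref{orth} and \eqref{beam} give
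\[
\langle g_{\rho_k'},b(\rho_k',\chi,\overline z)\rangle=\langle u,-ih\,b(\rho_k',\chi',\overline z)\rangle+\CO(h^\infty).
\]
On the right, the times $t\in[t_0-k,t_0+1-k]$ contribute $\CO(h^\infty)$ by \eqref{orth}. For $t\in[k,k+1]$, we have $|e^{it\overline z/h}|\leq h^{ck}$, so these times contribute $\CO(h^{1+ck-N'})=\CO(h)$. By Lemma \ref{pair}, the left hand side has modulus $\asymp\sqrt h$. This contradiction shows that existence fails, and completes the proof of Theorem \ref{exist}.

\end{document}
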